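\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\la}{\longrightarrow}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\pfb}{\overline{P^1_f}}
\newcommand{\pXb}{\overline{P^1_X}}
\newcommand{\af}{\overline{\alpha^1_f}}
\newcommand{\aX}{\overline{\alpha^1_X}}

\begin{document}

\title[The first Abel map of a stable curve]
{A short construction of the first Abel map of a stable curve}
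\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Caporaso and Esteves. In a
one-parameter family of stable curves with regular total space and
smooth generic fiber, the first Abel map of the generic fiber extends
to a morphism to the compactified Picard scheme. On a closed fiber $X$
the extension is independent of the family. If $X$ is $1$-general, it
identifies two distinct points exactly when they lie on a common
separating tree of lines. Our starting point is that the divisor
defining the map is already Cartier over the separating nodes.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

A smooth projective curve $C$ of genus $g\geq 2$ is embedded in its
degree-$1$ Picard variety by the first {\it Abel map},
$$
C\la\Pic^1C,\qquad p\mapsto\OO_C(p),
$$
which is the moduli map of the line bundle defined by the diagonal of
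$C\times C$.

What becomes of this map when $C$ degenerates to a stable curve $X$?
Caporaso and Esteves gave the answer in \cite{CE}. Let $f:\X\to B$ be a
one-parameter smoothing of $X$ with regular total space, and $\pfb$ its
compactified Picard scheme. Their main theorem, \cite[Thm.~5.5]{CE},
says that the Abel map of the generic fiber extends to a morphism
$$
\af:\X\la\pfb,
$$
and that a node of $X$ goes to the class of a line bundle on $X$ if and
only if it is separating. They also show that $\af|_X$ is independent
of $f$, and that it identifies two distinct points if and only if they
lie on a common separating tree of lines
\cite[Cor.~4.10, Prop.~5.9]{CE}. These results are stated for
``$1$-general'' curves, and all but the last are then extended to
arbitrary stable curves. We prove them in the same generality; see
Theorem~\ref{main}, Corollary~\ref{indep} and Proposition~\ref{fibers}.

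As in \cite{CE}, the map comes from the Weil divisor
$$
D=\Delta+\sum Q\times Q
$$
of $\X\times_B\X$, where $\Delta$ is the diagonal and $Q$ runs through
the small tails of $X$. Most of the work in \cite{CE} is caused by the
separating nodes. The threefold is blown up over them, intersection
numbers are computed on the blowup, and both the stability inequalities
and the fibers of the map are studied by case analysis along nested
chains of tails. We replace these steps by three remarks.

First, nothing needs to be blown up over a separating node. There the
threefold has equation $uv=xy$, and $\Delta+Q\times Q$ is the divisor
of the function $u-x$. So $D$ is Cartier, and whatever we need to know
at such a node follows by continuity from the nonsingular points. The
nonseparating nodes are handled by the same function and two affine
charts.

Second, stability can be tested on connected subcurves with connected
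complement. On such a subcurve the twist by $Q$ has degree $0$, unless
the subcurve is $Q$ or its complement. So two different tails never
have to be compared.

Third, cut $X$ at all of its separating nodes, and let $W$ be one of
the pieces. Up to a fixed translation, the line bundle attached to $p$
restricts on $W$ to $\OO_W(c_W(p))$, where $c_W:X\to W$ is the natural
retraction. The independence of $f$ and the fibers of the map are read
off this formula.

\medskip

Abel maps of integral curves go back to Altman and Kleiman \cite{AK}.
For nodal curves, maps to N\'eron models and their fibers were studied
by Edixhoven \cite{Ed}. After \cite{CE}, the closest work is that of
Caporaso, Coelho and Esteves \cite{CCE}. They treat a single Gorenstein
curve, rather than a family, by decomposing the moduli scheme of simple
torsion-free sheaves into a product along separating nodes. For
families, extension theorems are now known for arbitrary polarizations.
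De Souza and Sercio \cite{SS} use a sequence of blowups of
$\X\times_B\X$ and the direct image theorems of \cite{EP}, while Abreu,
Andria and Pacini \cite{AAP} use tropical geometry. (The introduction
of \cite{SS} also reports a construction without twists, with values in
Simpson's moduli spaces, in Rocha's thesis.) The extension problem is
moreover the one-pointed case of the problem studied by Dudin \cite{Du}
and by Kass and Pagani \cite{KP} for compactified universal Jacobians
over $\overline{\mathcal M}_{g,n}$. None of these results is used here.

Several of our ingredients are borrowed, although we prove them again.
The divisor $D$ is due to Caporaso and Esteves. A form of the identity
\eqref{key} below appears in \cite[5.4]{CE}, where it serves to
identify their blowup, and the Cartier property can be deduced
afterwards from their intersection numbers. At a nonseparating node our
blowup is theirs, and is a case of Knudsen's stabilization \cite{Kn}.
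The reduction in Lemma~\ref{bicon} is standard, and the subcurves in it
are basic in Pacini's study of the second Abel map \cite{Pac}. Cutting
at separating nodes is used in both \cite{CE} and \cite{CCE}, and the
argument for Lemma~\ref{line} is found in the proof of
\cite[Prop.~3.3]{CCE}. Our contribution is the shorter route given by
the three remarks above.

Section~\ref{prelim} recalls the moduli properties of $\pfb$. In
Section~\ref{extend} we construct $\af$. In Section~\ref{closed} we
describe it on a closed fiber and determine its fibers. We end, in
\ref{nogen}, with the one point that needs a further argument for
curves that are not $1$-general.

\section{Balanced Picard schemes}\label{prelim}

\begin{nota}\label{setup}
{\it Setup.} The ground field $k$ is algebraically closed, and curves
are connected, projective and nodal. Let $B$ be a smooth connected
$k$-scheme of dimension $1$, or the spectrum of a discrete valuation
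ring over $k$ with residue field $k$, and let $K$ be its function
field. A {\it regular pencil} is a family $f:\X\to B$ of stable curves
of genus $g\geq 2$ such that $\X$ is regular and the generic fiber
$\X_K$ is smooth. The letter $X$ denotes a closed fiber. If $B$ is
local, $f$ is a {\it regular smoothing} of $X$.

A {\it quasistable} curve $Y$ with stable model $X$ is obtained by
replacing some nodes of $X$ by smooth rational curves, called
{\it exceptional}, each joining the two branches of its node. We write
$\sigma:Y\to X$ for the contraction, and $Y=\hat X_r$ if only the node
$r$ is replaced. For a proper subcurve $Z\subset Y$, possibly
disconnected, put
$$
Z':=\overline{Y\smallsetminus Z},\qquad k_Z:=\#(Z\cap Z'),\qquad
w_Z:=\deg_Z\omega_Y.
$$
Since $\omega_Y=\sigma^*\omega_X$ and $\omega_X$ is ample,
$0\leq w_Z\leq 2g-2$.
\end{nota}

\begin{defi}
For a line bundle $L$ of degree $1$ on a quasistable curve $Y$, set
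$$
\beta(Z):=\deg_ZL-\frac{w_Z}{2g-2}.
$$
Then $L$ is {\it balanced} if it has degree $1$ on each exceptional
component and
\begin{equation}\label{BI}
|\beta(Z)|\leq k_Z/2
\end{equation}
for each proper subcurve $Z$. A line bundle on a family is balanced if
it is so on all geometric fibers. A stable curve $X$ is
{\it $1$-general} if the inequalities \eqref{BI} are strict for all
balanced line bundles of degree $1$ on $X$.
\end{defi}

\begin{nota}\label{moduli}
{\it The compactified Picard scheme.} If the fibers of $f$ are
$1$-general, $\pfb$ is the scheme constructed in \cite[Section~5]{C08}.
Otherwise it is $B\times_{\overline M_g}\overline P_{1,g}$, where
$\overline P_{1,g}$ is the GIT quotient of \cite{C94}. These are the
conventions of \cite[3.7--3.9, 5.10]{CE}. In both cases $\pfb$ is
proper over $B$, and its fiber $\pXb$ corresponding to $X$ depends only
on $X$. We use the following moduli properties; see
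\cite[Prop.~8.1]{C94} and \cite[Section~5]{C08}.
\begin{enumerate}[{\bf (A)}]
\item A balanced line bundle on a quasistable curve with stable model
$X$ has a class in $\pXb$. If $T$ is a $B$-scheme, a balanced line
bundle on a family of quasistable curves over $T$ with stable model
$\X\times_BT$ has a {\it moduli map} $T\to\pfb$. This is a
$B$-morphism, compatible with base change, sending each point to the
class of the corresponding fiber.
\item In the $1$-general case, two such bundles have the same class in
$\pXb$ if and only if their curves are obtained by replacing the same
nodes of $X$, and their restrictions to the normalization of $X$ at
these nodes are isomorphic.
\end{enumerate}
Let $P^1_X\subseteq\pXb$ be the locus of classes of balanced line
bundles on $X$ itself. The Abel map of the generic fiber,
$\alpha^1_K:\X_K\to\pfb$, is the moduli map of the line bundle defined
by the diagonal of $\X_K\times_K\X_K$.
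\end{nota}

\begin{nota}\label{tails}
{\it Tails.} A node $r$ of a curve is {\it separating} if the
normalization at $r$ is disconnected, that is, if $r$ lies on no cycle
of the dual graph. The two connected components $Q$ and $Q'$ are then
the {\it tails} attached at $r$.

At each separating node of $X$ choose one tail $Q$ with $w_Q\leq g-1$,
which is possible because $w_Q+w_{Q'}=2g-2$. Call it {\it small}, and
denote its node by $r_Q$. Let $\QQ(X)$ be the set of small tails. As
$\X$ is regular, $Q$ is a Cartier divisor of $\X$; put
$T_Q:=\OO_\X(Q)|_X$. Since $Q+Q'$ is a fiber of $f$,
\begin{equation}\label{twist}
T_Q|_{Q'}\cong\OO_{Q'}(r_Q)\qquad\text{and}\qquad
T_Q|_Q\cong\OO_Q(-r_Q).
\end{equation}
\end{nota}

Call a proper subcurve $Z$ {\it biconnected} if $Z$ and $Z'$ are both
connected.

\begin{lemma}\label{bicon}
Let $L$ be a line bundle of degree $1$ on a quasistable curve, and $Z$
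a proper subcurve. There are biconnected subcurves $Z_1,\dots,Z_n$ such
that
$$
Z\cap Z'=\coprod_i(Z_i\cap Z_i')\qquad\text{and}\qquad
\beta(Z)=-\sum_i\beta(Z_i).
$$
Hence \eqref{BI} holds for all proper subcurves if it holds for the
biconnected ones.
\end{lemma}

\begin{proof}
Both $Z\cap Z'$ and $\beta(Z)$ are additive over the connected
components of $Z$, so assume $Z$ connected. Take for the $Z_i$ the
connected components of $Z'$. They all meet $Z$, so each $Z_i'$ is
connected. Finally, $\beta(Z)=-\beta(Z')$.
\end{proof}

\section{Extending the first Abel map}\label{extend}

Let $f:\X\to B$ be a regular pencil. We regard $\X^2_B:=\X\times_B\X$
as a family of curves over $\X$ through the first projection $\pi_1$,
and denote the second projection by $\pi_2$. The threefold $\X^2_B$ is
Cohen--Macaulay, and regular away from the finitely many pairs of
nodes. Hence it is normal. Let $\Delta$ be the diagonal, and consider
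the Weil divisor
$$
D:=\Delta+\sum_X\sum_{Q\in\QQ(X)}Q\times Q,
$$
where $X$ runs through the singular fibers. Blow up the fractional
ideal $\OO(D)$:
$$
\rho:\Y:=\Proj\bigoplus_{n\geq0}\OO(D)^n\la\X^2_B,\qquad
\LL:=\OO(D)\cdot\OO_\Y.
$$
Then $\LL$ is a line bundle, and $\rho$ is projective and an
isomorphism wherever $D$ is Cartier. Denote by $Y_p$ the fiber of
$\pi_1\circ\rho$ over $p\in\X$, and put $L_p:=\LL|_{Y_p}$.

\begin{thm}[Caporaso--Esteves]\label{main}
Let $f:\X\to B$ be a regular pencil. Then $\alpha^1_K$ extends to a
unique $B$-morphism
$$
\af:\X\la\pfb,
$$
namely the moduli map of $\LL$. A point $p$ of a closed fiber $X$ is
sent outside $P^1_X$ if and only if it is a nonseparating node.
\end{thm}

\begin{proof}
By Lemmas~\ref{local} and~\ref{bal} below, $\Y\to\X$ is a family of
quasistable curves with stable model $\pi_1$, and $\LL$ is balanced. So
$\LL$ has a moduli map by \ref{moduli}~(A). It extends $\alpha^1_K$,
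because $D=\Delta$ over $K$. The extension is unique, because $\X$ is
integral and $\pfb$ is separated over $B$. By Lemma~\ref{local}, $Y_p$
has an exceptional component exactly when $p$ is a nonseparating node.
This gives the last statement, by \ref{moduli}~(B) if the fibers of $f$
are $1$-general, and by \ref{nogen} otherwise.
\end{proof}

\begin{lemma}\label{local}
The morphism $\Y\to\X$ is a family of quasistable curves with stable
model $\pi_1$. For a closed point $p$ of a fiber $X$, the following
statements hold.
\begin{enumerate}[{\rm (i)}]
\item If $p$ is a nonseparating node, then $Y_p=\hat X_p$. Otherwise
$D$ is Cartier along $\pi_1^{-1}(p)$, and $Y_p=X$.
\item If $p$ is not a separating node, there is a nonsingular point
$\bar p\in Y_p$ with $\sigma(\bar p)=p$ such that
\begin{equation}\label{Lp}
L_p\cong\OO_{Y_p}(\bar p)\otimes
\bigotimes_{Q\in\QQ(X),\ p\in Q}\sigma^*T_Q.
\end{equation}
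\end{enumerate}
\end{lemma}

\begin{proof}
Near a point $p\neq r_Q$, the tail $Q$ is either empty or the whole
fiber of $f$. Thus, near $\pi_1^{-1}(p)$,
\begin{equation}\label{QQ}
Q\times Q=\pi_2^*Q\ \text{ if }p\in Q,\qquad
Q\times Q=0\ \text{ if }p\notin Q.
\end{equation}
By symmetry, $Q\times Q$ is Cartier away from the single point
$(r_Q,r_Q)$. The diagonal is a section of $\pi_1$, so it is Cartier
away from the points $(r,r)$ with $r$ a node. This settles the lemma
over the smooth locus of $f$, and leaves only the points $(r,r)$ to
examine.

Since $\X$ is regular, it has formal coordinates $x,y$ at $r$ such that
$xy$ is a local parameter of $B$. Call $u,v$ the same coordinates on
the second factor. Blowing up commutes with flat base change, and what
we have to check can be read on completed local rings. So we may
replace $\X^2_B$ by the cone $uv=xy$ in $\mathbb A^4$, fibered over the
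$(x,y)$-plane, with $\Delta=\{u=x,\ v=y\}$. Setting $u=x$ turns the
equation of the cone into $x(v-y)=0$. Therefore
\begin{equation}\label{key}
\operatorname{div}(u-x)=\Delta+\Pi,\qquad\text{where }\Pi:=\{x=u=0\}.
\end{equation}

Suppose $r=r_Q$ is separating. Name the coordinates so that $Q$ is
given by $x=0$. Then $\Pi=Q\times Q$, so $D$ is Cartier at $(r,r)$ by
\eqref{key}.

Suppose $r$ is nonseparating. Then $D-\Delta$ is Cartier at $(r,r)$,
and \eqref{key} gives $\OO(\Delta)=(u-x)^{-1}\cdot(x,u)$. So $\rho$ is
the blowup of the ideal $(x,u)$. Put $s:=u/x$ and $s':=x/u$. The two
charts are affine $3$-spaces:
$$
\begin{array}{lll}
\text{coordinates }x,s,v,&\text{with }y=sv,&u=sx;\\
\text{coordinates }y,s',u,&\text{with }x=s'u,&v=s'y.
\end{array}
$$
Both are flat over the $(x,y)$-plane, and their fibers over the origin
are the plane curves $sv=0$ and $s'u=0$. Together these form a
projective line $E$, with coordinate $s$, joining the two branches of
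$X$ at $r$. Hence $Y_r=\hat X_r$, and $\rho$ contracts $E$ to $(r,r)$.

Finally, $\OO(\Delta)\cdot\OO_\Y$ is generated by $x/(u-x)=1/(s-1)$ on
the first chart and by $u/(u-x)=1/(1-s')$ on the second. So it
restricts on $Y_r$ to $\OO_{Y_r}(\bar r)$, where $\bar r$ is the point
$s=1$ of $E$. Together with \eqref{QQ}, this proves \eqref{Lp} for
$p=r$.
\end{proof}

Let $X^\circ\subseteq X$ be the complement of the nonseparating nodes.
By Lemma~\ref{local}, the family $\Y\to\X$ restricts over $X^\circ$ to
the product $X^\circ\times X$. So we have a morphism
\begin{equation}\label{cont}
X^\circ\la\Pic X,\qquad p\mapsto L_p.
\end{equation}

\begin{lemma}\label{bal}
The line bundle $\LL$ is balanced on $\Y\to\X$.
\end{lemma}

\begin{proof}
Over $\X_K$ there is nothing to prove, so let $p$ lie on a closed fiber
$X$. By \eqref{cont}, the multidegree of $L_p$ is locally constant on
$X^\circ$. We may therefore assume that $p$ is a closed point and not a
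separating node, and use \eqref{Lp}. If $Y_p$ has an exceptional
component, it contains $\bar p$, so $L_p$ has degree $1$ on it. The
tails of $Y_p$ are the preimages of those of $X$, and we give them the
same names.

By Lemma~\ref{bicon}, it is enough to check \eqref{BI} for a
biconnected $Z\subset Y_p$. We claim that
$$
\deg_Z\sigma^*T_Q=0\quad\text{unless $Z=Q$ or $Z=Q'$.}
$$
Indeed, by \eqref{twist} the degree is $0$ unless $r_Q\in Z\cap Z'$. In
that case $Z$ and $Z'$ stay connected when $Y_p$ is normalized at
$r_Q$, so they are the two tails attached there.

If $k_Z\geq 2$, the claim gives $\deg_ZL_p\in\{0,1\}$. As
$0\leq w_Z\leq 2g-2$, we get $|\beta(Z)|\leq 1\leq k_Z/2$.

If $k_Z=1$, we may assume $Z$ is a small tail, because
$\beta(Z')=-\beta(Z)$. Then $\deg_ZL_p=0$: the factor $\sigma^*T_Z$,
which has degree $-1$ on $Z$, occurs in \eqref{Lp} exactly when
$\bar p\in Z$. As $0\leq w_Z\leq g-1$, we get $|\beta(Z)|\leq 1/2$.
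\end{proof}

\begin{remark}
In \cite{CE} a map $\alpha^1_f$ is first defined on the smooth locus of
$f$ by the N\'eron mapping property. It agrees with $\af$ on $\X_K$, so
$\af$ extends it. Over that locus $\LL$ is the line bundle of
\cite[Thm.~4.6]{CE}. Thus we have also recovered the modular
description of $\alpha^1_f$ given there.
\end{remark}

\section{The Abel map of a closed fiber}\label{closed}

Let $X$ be a stable curve and $f$ a regular smoothing of it.

\begin{nota}\label{blocks}
{\it Blocks.} Normalize $X$ at all of its separating nodes. The
connected components of the result are subcurves of $X$, which we call
{\it blocks}. They are the vertices of a tree whose edges are the
separating nodes. Every cycle of the dual graph stays within one block,
so a block has no separating nodes of its own. A line bundle on $X$ is
determined by its restrictions to the blocks: given isomorphisms on the
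blocks, rescale them one after the other along the tree until they
agree at the separating nodes.

Let $W$ be a block. The connected components $Z_1,\dots,Z_m$ of $W'$
are tails, attached at nonsingular points $r_1,\dots,r_m$ of $W$. Let
$$
c_W:X\la W
$$
be the morphism that is the identity on $W$ and contracts each $Z_i$ to
$r_i$. It takes $X^\circ$ into the nonsingular locus of $W$. Let $A_W$
be the sum of those $r_i$ for which $Z_i\notin\QQ(X)$.
\end{nota}

\begin{prop}\label{formula}
For every block $W$ and every $p\in X^\circ$,
$$
L_p|_W\cong\OO_W\bigl(c_W(p)-A_W\bigr).
$$
\end{prop}

\begin{proof}
Both sides define morphisms from $X^\circ$ to the separated scheme
$\Pic W$; see \eqref{cont}. So we may assume $p$ nonsingular, and use
\eqref{Lp}. Put $e_i:=1$ if $p\in Z_i$ and $e_i:=0$ otherwise, so that
$$
\OO_W(c_W(p))\cong\OO_X(p)|_W\otimes\OO_W({\textstyle\sum}e_ir_i).
$$
By \eqref{twist}, $T_Q|_W$ is trivial unless $r_Q$ is one of the $r_i$.
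The small tail attached at $r_i$ contributes $e_ir_i$ to $L_p|_W$ if it
is $Z_i$, and $-(1-e_i)r_i=e_ir_i-r_i$ if it is $Z_i'$. Now sum over
$i$.
\end{proof}

\begin{cor}\label{indep}
The morphism $\aX:=\af|_X:X\to\pXb$ is the same for all regular
smoothings $f$ of $X$.
\end{cor}

\begin{proof}
By uniqueness, $\af$ is not affected by the choice made in \ref{tails},
so we may use the same set $\QQ(X)$ for all $f$. Then
Proposition~\ref{formula} determines $L_p$ for $p\in X^\circ$ with no
reference to $f$. This suffices, because $X^\circ$ is dense in the
reduced scheme $X$, and $\pXb$ is separated.
\end{proof}

\begin{nota}\label{trees}
{\it Trees of lines.} Following \cite{CE}, a {\it separating tree of
lines} is a connected subcurve $Z\subset X$ of arithmetic genus $0$
such that $Z\cap Z'$ consists of separating nodes of $X$. This is the
same as a connected union of blocks isomorphic to $\PP^1$. Such a union
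clearly qualifies. Conversely, if $Z$ qualifies, it is a tree of smooth
rational curves, and no cycle of the dual graph of $X$ can enter or
leave it. So all nodes of $X$ on $Z$ are separating, and the components
of $Z$ are blocks.
\end{nota}

\begin{prop}\label{fibers}
Assume $X$ is $1$-general. Two distinct points $p,q\in X$ have the same
image under $\aX$ if and only if some separating tree of lines contains
both.
\end{prop}

\begin{proof}
A nonseparating node lies on no separating tree of lines, by
\ref{trees}. It shares its image with no other point, by
Lemma~\ref{local}~(i) and \ref{moduli}~(B). So let $p,q\in X^\circ$.
By \ref{moduli}~(B) they have the same image if and only if
$L_p\cong L_q$. By Proposition~\ref{formula} and Lemma~\ref{line}
below, this amounts to
\begin{equation}\label{crit}
c_W(p)=c_W(q)\quad\text{for every block }W\not\cong\PP^1.
\end{equation}

A separating tree of lines is contracted by $c_W$ for every block $W$
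not contained in it. So \eqref{crit} holds if $p$ and $q$ lie on such a
tree.

Conversely, let $W_1,\dots,W_n$ be a shortest path in the tree of
blocks with $p\in W_1$ and $q\in W_n$. Put $p_0:=p$ and $p_n:=q$, and
let $p_i$ be the node joining $W_i$ to $W_{i+1}$ for $0<i<n$. These
points are distinct, because $p\neq q$ and the path is shortest. Since
$c_{W_i}(p)=p_{i-1}$ and $c_{W_i}(q)=p_i$, condition \eqref{crit}
forces $W_i\cong\PP^1$ for all $i$. The union of the $W_i$ is the
required tree.
\end{proof}

\begin{lemma}\label{line}
Let $W$ be a curve without separating nodes, and $a\neq b$ nonsingular
points of $W$. Then $\OO_W(a)\cong\OO_W(b)$ if and only if
$W\cong\PP^1$.
\end{lemma}

\begin{proof}
One direction is clear. If $\OO_W(a)\cong\OO_W(b)$, the sections
vanishing at $a$ and at $b$ define a morphism $h:W\to\PP^1$ with
$h^*\OO(1)\cong\OO_W(a)$. On the component $C$ containing $a$ it has
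degree $1$, so $h|_C$ is an isomorphism. On each connected component of
$C'$ it is constant. Such a component therefore meets $C$ in a single
point, which would be a separating node. Hence $W=C\cong\PP^1$.
\end{proof}

\begin{nota}\label{nogen}
{\it Fibers that are not $1$-general.} The construction of $\af$ and
Corollary~\ref{indep} made no use of $1$-generality. Without it,
however, line bundles on different quasistable curves may have the same
class. So for Theorem~\ref{main} we must still show that
$\af(r)\notin P^1_X$ when $r$ is a nonseparating node.

In place of \ref{moduli}~(B) we use Pandharipande's description of the
points of $\overline P_{1,g}$; see
\cite[Section~8 and Thm.~10.3.1]{Pan}, and also \cite[Section~6]{EP}.
Define the slope of a torsion-free, rank-$1$ sheaf $F$ on a subcurve
$Z\subseteq X$ as $\chi(F)/w_Z$. If $L$ is balanced, then $\sigma_*L$
is a slope-semistable, torsion-free, rank-$1$ sheaf on $X$. If two
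balanced line bundles have the same class, their direct images have the
same Jordan--H\"older factors, up to an automorphism of $X$.

Let $E\subset\hat X_r$ be the exceptional component. As $\deg_EL_r=1$,
the sheaf $I:=\sigma_*L_r$ equals $\sigma_*(L_r|_{E'})$, so it is not
invertible at $r$. Suppose $\af(r)\in P^1_X$. Then $I$ has the
Jordan--H\"older factors of a line bundle, and these are invertible on
their supports. So the two branches at $r$ lie in the supports of
different factors. It follows that $I$ has a torsion-free quotient, of
the same slope as $I$, whose support contains exactly one of the
branches. This quotient is $\sigma_*(L_r|_Z)$ for a subcurve
$Z\subset E'$ meeting $E$ once. Since $\chi(I)=2-g$ and
$\chi(\OO_Z)=(k_Z-w_Z)/2$, the equality of slopes reads
$\beta(Z)=-k_Z/2$.

As $L_r$ is balanced, equality must then hold in \eqref{BI} for each of
the biconnected subcurves $Z_i$ of Lemma~\ref{bicon}. For one of them,
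$Z_i\cap Z_i'$ contains exactly one of the two nodes on $E$. That node
is nonseparating, so $k_{Z_i}\geq2$, and $\deg_{Z_i}L_r\in\{0,1\}$ by
the proof of Lemma~\ref{bal}. Equality now requires $w_{Z_i}=0$ or
$w_{Z_i}=2g-2$, that is, $Z_i=E$ or $Z_i=E'$. But then $Z_i\cap Z_i'$
contains both nodes on $E$, a contradiction.
\end{nota}

\end{document}
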